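\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\LL}{{\mathcal L}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\xb}{{\mathbf x}}
\newcommand{\yb}{{\mathbf y}}

\begin{document}
\title[Level rings and meet-distributive meet-semilattices]
{A short proof of the level criterion for meet-distributive
meet-semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stanley--Reisner ring of the Alexander dual of a meet-distributive
meet-semilattice $\LL$ is realized as a ring of functions on $\LL$.
This gives a short and self-contained proof of the monomial basis
theorem and the level criterion of Herzog and Hibi.
\end{abstract}

\maketitle

\section*{Introduction}
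Let $\LL$ be a finite meet-distributive meet-semilattice and
$\Gamma_\LL$ its Alexander dual. Herzog and Hibi
\cite[Theorem 3.3 and Corollary 3.4]{HH} found a monomial basis for an
Artinian reduction of $K[\Gamma_\LL]$, and deduced that $\Gamma_\LL$ is
level exactly when the simplicial complex formed by this basis is pure.
Their proof combines four ingredients: the Cohen--Macaulay property of
$\Gamma_\LL$, obtained in \cite{HHZ} from linear quotients and Alexander
duality; a count of faces which gives the $h$-vector; a determination of
the generators of the Stanley--Reisner ideal; and two lemmas which show
that the proposed monomials are distinct and nonzero.

The proof in this note uses none of these. We regard the elements of
$K[\Gamma_\LL]$ as functions on $\LL$ with values in a polynomial ring.
Each monomial in the variables $y_p$ then becomes a multiple of the
indicator function of a set $\{\gamma:\gamma\geq\alpha\}$, and a basis
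over the polynomial ring can be read off (Theorem \ref{free}). The
Cohen--Macaulay property, the $h$-vector and the results of Herzog and
Hibi (Theorem \ref{main} and Corollary \ref{level}) all follow. The
only lattice theory needed is a classical fact (Lemma \ref{join}), which
is also needed in \cite{HH} and which we prove from the definition.

The ideas behind the argument have earlier sources. Studying a
Stanley--Reisner ring through its restrictions to the facets goes back
to Garsia \cite{Ga} and Billera \cite{Bi}, and the indicator functions
above form the usual basis of Solomon's M\"obius algebra \cite{So}.
Closest in spirit are the rings of Heaviside functions of Varchenko and
Gelfand \cite{VG}. Their analogues for poset ideals have bases indexed
by antichains \cite{Ch,DS}, and Rees algebras of such rings, with one
parameter, are studied in \cite{DPW}. Yang \cite[Theorem 3.3]{Ya}
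describes the Artinian quotient considered here, for any family of sets,
in terms of shattered sets; see also \cite{CEYZ} for families closed
under intersection. Finally, Theorem \ref{free} could be deduced from
the shelling of \cite{HHZ} and the general basis theorem for shellable
complexes \cite{KK}, \cite[Theorem III.2.5]{St}. Our contribution is the
direct argument, which requires neither a shelling nor that theorem.

\section{Joins in a meet-distributive meet-semilattice}
We begin by fixing notation, which follows \cite{HH}. Let $\LL$ be a
finite meet-semilattice with least element $\hat0$. For $\alpha\in\LL$
let $N(\alpha)$ be the set of elements covered by $\alpha$, its
\emph{lower neighbors}. Let $P=\{p\in\LL:|N(p)|=1\}$ be the set of
\emph{join-irreducible} elements, and put
$\ell(\alpha)=\{p\in P:p\leq\alpha\}$.

A subset $B$ of $\LL$ which has an upper bound has a join $\bigvee B$,
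namely the meet of its upper bounds. An element outside $P$ is either
$\hat0=\bigvee\emptyset$ or the join of two lower neighbors, so that
$\alpha=\bigvee\ell(\alpha)$ for all $\alpha$, by induction. Hence
$\alpha\leq\beta$ if and only if $\ell(\alpha)\subset\ell(\beta)$.

One calls $\LL$ \emph{meet-distributive} if an interval
$[\gamma,\alpha]$ is boolean whenever $\gamma$ is the meet of the lower
neighbors of $\alpha$ lying in that interval. In particular
$[\alpha',\alpha]$ is then boolean, where $\alpha'$ is the meet of
$N(\alpha)$ and $\hat0'=\hat0$. Set
\[
S(\alpha)=\ell(\alpha)\setminus\ell(\alpha')
=\bigcup_{\beta\in N(\alpha)}
\bigl(\ell(\alpha)\setminus\ell(\beta)\bigr).
\]
The following fact goes back to Dilworth \cite{Di}; see also \cite{Ed}.

\begin{Lemma}\label{join}
Let $\LL$ be meet-distributive and $\alpha\in\LL$.
\begin{enumerate}
\item[(a)] For each $\beta\in N(\alpha)$ the set
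$\ell(\alpha)\setminus\ell(\beta)$ has exactly one element. Thus
$|S(\alpha)|=|N(\alpha)|$.
\item[(b)] A set $B\subset P$ has join $\alpha$ if and only if
$S(\alpha)\subset B\subset\ell(\alpha)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The set is nonempty. Let $p$ and $q$ belong to it; we show $p=q$ by
induction on $\alpha$. If $\alpha\in P$, then everything strictly below
$\alpha$ is $\leq\beta$, so $p=q=\alpha$. Otherwise $p\leq\gamma$ and
$q\leq\delta$ for some $\gamma,\delta\in N(\alpha)\setminus\{\beta\}$,
possibly equal. As $\beta,\gamma,\delta$ are coatoms of the boolean
interval $[\alpha',\alpha]$, the element $\gamma$ covers
$\beta\wedge\gamma$, the element $\delta$ covers $\beta\wedge\delta$,
and $\gamma\wedge\delta\not\leq\beta$. Choose
$r\in\ell(\gamma\wedge\delta)\setminus\ell(\beta)$. Both $p$ and $r$ lie
in $\ell(\gamma)\setminus\ell(\beta\wedge\gamma)$, so $p=r$ by
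induction. In the same way $q=r$.

(b) A subset of $\ell(\alpha)$ has join $\alpha$ if and only if it is
contained in no $\ell(\beta)$ with $\beta\in N(\alpha)$. By (a) this
means that it contains $S(\alpha)$.
\end{proof}

\section{The Alexander dual and functions on a meet-semilattice}
Let $K$ be a field and $K[\xb,\yb]=K[x_p,y_p:p\in P]$, with all
variables of degree $1$. For $B\subset P$ write $x_B=\prod_{p\in B}x_p$,
and likewise for other variables. The complex $\Gamma_\LL$ is the
Alexander dual of the complex whose Stanley--Reisner ideal is generated
by the monomials $x_{\ell(\gamma)}y_{P\setminus\ell(\gamma)}$. In other
words, its facets are
\[
F_\gamma=\{x_p:p\not\leq\gamma\}\cup\{y_p:p\leq\gamma\},
\qquad\gamma\in\LL.
\]
As for any simplicial complex,
$K[\Gamma_\LL]=K[\xb,\yb]/I_{\Gamma_\LL}$, where $I_{\Gamma_\LL}$ is the
intersection of the ideals $\mathfrak p_\gamma$ generated by the
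variables outside $F_\gamma$.

Put $t_p=y_p-x_p$ and $T=K[t_p:p\in P]$, so that
$K[\xb,\yb]=T[y_p:p\in P]$.

\begin{Theorem}\label{free}
Let $\LL$ be a finite meet-distributive meet-semilattice. Then
$K[\Gamma_\LL]$ is a free $T$-module with basis
$(y_{S(\alpha)})_{\alpha\in\LL}$.
\end{Theorem}

\begin{proof}
For $\gamma\in\LL$ consider the $T$-algebra homomorphism
$K[\xb,\yb]\to T$ given by
\[
(x_p,y_p)\longmapsto
\begin{cases}
(0,\,t_p)&\text{if }p\leq\gamma,\\
(-t_p,\,0)&\text{if }p\not\leq\gamma.
\end{cases}
\]
Its kernel is $\mathfrak p_\gamma$. Taken together, these maps therefore
embed $K[\Gamma_\LL]$ in the $T$-algebra of all functions $\LL\to T$.
Let $e_\alpha$ be the function equal to $1$ on
$\{\gamma:\gamma\geq\alpha\}$ and to $0$ elsewhere. Under the embedding
one has $y_p=t_pe_p$. Hence, for $B\subset P$ and exponents $a_p\geq1$,
\begin{equation}\label{key}
\prod_{p\in B}y_p^{a_p}=
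\begin{cases}
\bigl(\prod_{p\in B}t_p^{a_p}\bigr)\,e_\alpha
 &\text{if $B$ has join $\alpha$},\\
0&\text{if $B$ has no upper bound}.
\end{cases}
\end{equation}
By Lemma \ref{join}(b) we get $y_{S(\alpha)}=t_{S(\alpha)}e_\alpha$, and
in the first case of \eqref{key} we have $S(\alpha)\subset B$, so that
the monomial is a $T$-multiple of $y_{S(\alpha)}$. Thus the
$y_{S(\alpha)}$ span $K[\Gamma_\LL]$ over $T$.

Suppose that $\sum_\alpha c_\alpha t_{S(\alpha)}e_\alpha=0$ with
$c_\alpha\in T$ not all zero. Evaluation at a minimal $\alpha$ with
$c_\alpha\neq0$ gives $c_\alpha t_{S(\alpha)}=0$, a contradiction.
\end{proof}

Recall that a standard graded algebra which is free of finite rank over
a polynomial ring on $n$ linear forms is Cohen--Macaulay, with these
forms as a system of parameters. Its $h$-vector is defined by writing
its Hilbert series as $(\sum_ih_i\lambda^i)/(1-\lambda)^n$, so $h_i$ is
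the number of elements of degree $i$ in a homogeneous basis. We obtain

\begin{Corollary}\label{cm}
The ring $K[\Gamma_\LL]$ is Cohen--Macaulay, the forms $x_p-y_p$ are a
linear system of parameters, and
$h_i(\Gamma_\LL)=|\{\alpha\in\LL:|S(\alpha)|=i\}|$ for all $i$.
\end{Corollary}

\section{The monomial basis and the level property}
For $B\subset P$ let $\langle B\rangle$ be the set of elements of $P$
which are less than or equal to some element of $B$. Herzog and Hibi
state their theorem for the ideal $J_{\Gamma_\LL}$ of
$K[\xb]=K[x_p:p\in P]$ with the following generators:
\begin{enumerate}
\item[(i)] $x_px_q$ for $p\leq q$ in $P$;
\item[(ii)] $x_B$ for each antichain $B\subset P$ without an upper bound
in $\LL$;
\item[(iii)] $x_px_B$ for each antichain $B\subset P$ with an upper
bound in $\LL$ such that $\langle B\rangle$ is not of the form
$\ell(\beta)$, and each $p\in\ell(\bigvee B)\setminus\langle B\rangle$.
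\end{enumerate}
(The arXiv version of \cite{HH} prints $p<q$ in (i). The case $p=q$ is
intended, as the examples there show; without it the ideal would be zero
for a chain with two elements.)

\begin{Theorem}[Herzog--Hibi]\label{main}
Let $\LL$ be a finite meet-distributive meet-semilattice, and put
$u_\alpha=x_{S(\alpha)}$. Then
\[
K[\Gamma_\LL]/(x_p-y_p:p\in P)=K[\xb]/J_{\Gamma_\LL},
\]
and this ring has the $K$-basis $(u_\alpha)_{\alpha\in\LL}$. The family
$\Delta_\LL=\{S(\alpha):\alpha\in\LL\}$ is a simplicial complex with
vertex set $P$, and $f_{i-1}(\Delta_\LL)=h_i(\Gamma_\LL)$ for all $i$.
\end{Theorem}

\begin{proof}
The ring on the left is $K[\xb]/J$, where $J$ is the monomial ideal
obtained from $I_{\Gamma_\LL}$ by substituting $x_p$ for $y_p$. By
Theorem \ref{free} it has the $K$-basis $(u_\alpha)_{\alpha\in\LL}$.
So the $u_\alpha$ are precisely the monomials outside $J$. In particular
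a divisor of one of them is again one of them, and $\Delta_\LL$ is a
simplicial complex. It contains $S(p)=\{p\}$ for all $p\in P$, and its
$f$-vector is given by Corollary \ref{cm}.

It remains to compare $J$ with the list (i)--(iii). By Lemma
\ref{join}(b), a set $C\subset P$ belongs to $\Delta_\LL$ if and only if
\[
(*)\qquad C\text{ has an upper bound, and }
p\not\leq\textstyle\bigvee(C\setminus\{p\})\text{ for all }p\in C.
\]
Each listed monomial is a square or has a support which violates $(*)$.
Hence $J_{\Gamma_\LL}\subset J$. Conversely, a monomial of $J$ which is
divisible by no monomial of type (i) has the form $x_C$, where $C$ is an
antichain violating $(*)$. If $C$ has no upper bound, then $x_C$ is of
type (ii). Otherwise $p\leq\bigvee B$ for some $p\in C$ and
$B=C\setminus\{p\}$. Here $p\notin\langle B\rangle$, since $C$ is an
antichain. Moreover $\langle B\rangle=\ell(\beta)$ is impossible, for it
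would give $\beta=\bigvee B\geq p$. Thus $x_C$ is of type (iii).
\end{proof}

A Cohen--Macaulay standard graded algebra is \emph{level} if its
canonical module is generated in one degree. Equivalently, its quotient
by a linear system of parameters has its socle in one degree
\cite[Section III.3]{St}.

\begin{Corollary}[Herzog--Hibi]\label{level}
For a finite meet-distributive meet-semilattice $\LL$, the ring
$K[\Gamma_\LL]$ is level if and only if $\Delta_\LL$ is pure. If $\LL$
is the distributive lattice $\JJ(P)$ of poset ideals of $P$, this holds
if and only if all maximal antichains of $P$ have the same cardinality.
\end{Corollary}

\begin{proof}
Since $J_{\Gamma_\LL}$ is a monomial ideal, the socle of
$K[\xb]/J_{\Gamma_\LL}$ is spanned by those $u_\alpha$ which are
annihilated by every variable, that is, by those for which $S(\alpha)$
is a facet of $\Delta_\LL$. Together with Corollary \ref{cm} this proves
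the first assertion. In $\JJ(P)$ the join of $B\subset P$ is the ideal
$\langle B\rangle$, so $(*)$ says that $C$ is an antichain.
\end{proof}

We close with two examples, which show where meet-distributivity enters.

\begin{Example}
(a) Let $\LL$ consist of all subsets of $\{1,2,3\}$ except $\{1,3\}$.
Its top element $\hat1$ has $S(\hat1)=\{1,3\}$, and \eqref{key} gives
\[
y_1y_2y_3=t_1t_2t_3\,e_{\hat1}=t_2\,y_1y_3.
\]
The basis of Theorem \ref{free} is
$1,y_1,y_2,y_3,y_1y_2,y_2y_3,y_1y_3$. Thus $\Delta_\LL$ is the boundary
of a triangle, and $\Gamma_\LL$ is level with $h$-vector $(1,3,3)$.

(b) Formula \eqref{key} and the independence of the $e_\alpha$ hold for
every finite meet-semilattice. They yield the decomposition of
$T$-modules
\[
K[\Gamma_\LL]=\bigoplus_{\alpha\in\LL}I_\alpha e_\alpha,
\qquad
I_\alpha=\bigl(t_B:B\subset P,\ \textstyle\bigvee B=\alpha\bigr)
\subset T.
\]
Meet-distributivity served to make each $I_\alpha$ principal. For the
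lattice consisting of $\hat0$, three atoms and $\hat1$, which is not
meet-distributive, one finds $I_{\hat1}=(t_1t_2,t_1t_3,t_2t_3)$, and
$K[\Gamma_\LL]$ is not free over $T$.
\end{Example}

\end{document}
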